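\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\uk}{\underline k}
\newcommand{\one}{\mathbf 1}
\newcommand{\toP}{\stackrel{P}{\to}}
\newcommand{\toD}{\stackrel{\mathcal D}{\to}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sV}{\mathsf V}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sR}{\mathsf R}
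\newcommand{\sT}{\mathsf T}

\begin{document}

\title[Necessary and sufficient conditions in change point detection]{Necessary and sufficient conditions in high dimensional change point detection with U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{interpoint distances, U-statistics, change point, weighted convergence, Darling--Erd\H{o}s theorem}

\begin{abstract}
We study the null distribution of the distance-based change point statistic of Boniece, Horv\'ath and Jacobs. With no assumption on moments, on the dimension $d$, or on the dependence between coordinates, we give necessary and sufficient conditions for the underlying studentized weighted processes to have their Brownian bridge limit as the sample size $N$ grows. The conditions involve only the observed distance matrix. For the standardized statistic we show, under a side condition of optimal order, that the Darling--Erd\H{o}s critical values are asymptotically conservative, and we determine when they are exact. For independent and identically distributed coordinates, the limit theorem for the $L_p$ statistic holds as $\min\{N,d\}\to\infty$ if and only if the coordinates have $2p$ moments and are neither constant nor uniform on two points. For Euclidean distances this replaces more than twenty moments by four.
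\end{abstract}

\maketitle

\section{Introduction}

One of the first questions asked of genomic, financial or social media records is whether their distribution has stayed the same over time. In such records the dimension $d$ is often as large as the sample size $N$, or larger. Tests built from interpoint distances are attractive here because they can be computed without a model for the observations. Their asymptotic critical values, however, are usually justified through a model for the coordinates, and that model is hard to check.

Let $\bX_1,\ldots,\bX_N$ be independent random vectors in $\mathbb R^d$. We consider the retrospective test of
$$
H_0:\;\;\bX_1,\ldots,\bX_N\ \mbox{have the same distribution}
$$
against the alternative that the distribution changes at one or more unknown times. \citet{bhj}, referred to as BHJ below, proposed a statistic that jointly maximizes two weighted processes of average $L_p$ distances. Their main theorem gives a weighted Brownian bridge limit under $H_0$ as $\min\{N,d\}\to\infty$. It assumes weakly dependent coordinates, a positive limiting variance, and moments of order $\alpha>\max\{p,10-4/p,14-8/p\}$ for sums of $p$-th powers. For independent and identically distributed (i.i.d.) coordinates this means more than six moments when $p=1$, and more than twenty when $p=2$. Companion theorems treat coordinates sampled from a continuous curve, and the standardized statistic, which has a Darling--Erd\H{o}s limit.

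The purpose of this work is to find out exactly when these limits hold. Our main result, Theorem \ref{th1}, gives three conditions on the distance matrix which together are necessary and sufficient for the convergence of the studentized weighted processes. Nothing is assumed beyond exchangeability. For the usual power weights, Theorem \ref{th2} expresses all three conditions through sums of squares. Theorem \ref{th3} is the corresponding result for the Darling--Erd\H{o}s limit. It follows that second moment conditions suffice for the Brownian bridge limit in both settings of BHJ. For i.i.d.\ coordinates we identify precisely the distributions for which their main limit theorem holds (Theorem \ref{th5}).

Change point processes of U-statistic type go back to \citet{ch88}. For a fixed kernel and a fixed distribution, \citet{csw} obtained weighted limits with $4/3$ moments, and studentized ones with $5/3$ moments. Darling--Erd\H{o}s limits for change point statistics with a fixed distribution appear in \citet{chu13} and \citet{dvw}, and \citet{ein} found the exact condition for partial sums of a fixed i.i.d.\ sequence. In high dimensions the kernel changes with $N$. For such kernels \citet{dkp} give sufficient conditions, in terms of contraction norms, for unweighted Gaussian limits.

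The work closest to ours in viewpoint conditions on the data and uses the permutation distribution. \citet{cc} split graph-based scan statistics into a linear and a quadratic component. \citet{sc} proved finite-dimensional convergence of kernel scans under conditions equivalent to our (C1) and (C2) with $\beta=0$. \citet{wccz} weakened the conditions for graphs; as they point out, their condition on the linear component is the necessary and sufficient one of \citet{haj} at a fixed candidate point. Weighted approximations of permutation processes were obtained by \citet{em} under a fourth moment condition. What we add is necessity for the joint process, and control of the weighted processes up to the ends of the sample without higher moments.

Two estimates do most of the work. The first is a Gaussian approximation which is uniform over all distributions of variance one. It combines an inequality of \citet{sak} with truncated variances, as used by \citet{maj} and \citet{ein}. The second is a two-sided comparison of a degenerate U-process with its square function. It is a finite-sample relative of the criterion of \citet{lz}, which concerns U-statistics multiplied by random signs.

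Section \ref{s:frame} sets out the notation, Section \ref{s:res} states the results, and Section \ref{s:conc} concludes. Examples are collected in Appendix \ref{a:ex}. The proofs occupy Appendices \ref{a:pre}--\ref{a:aux}.

\section{Framework}\label{s:frame}

Fix $1\le p<\infty$ and $0\le\beta<1$, let $N\ge8$, and put $D_{i,j}=d^{-1/p}\|\bX_i-\bX_j\|_p$. Limits are taken as $N\to\infty$. Unless we say otherwise, $d$ and the distribution of the observations may depend on $N$ in any way. Our general results use only the following consequence of $H_0$.

\begin{assumption}\label{as1}
$D=(D_{i,j})_{1\le i\ne j\le N}$ is a real symmetric random array whose distribution is unchanged when the labels $1,\ldots,N$ are permuted.
\end{assumption}

\noindent We impose Assumption \ref{as1} everywhere. It also holds under $H_0$ when the $L_p$ distance is replaced by any symmetric kernel.

Let $U_1(k)$, $U_2(k)$ and $U_3(k)$ be the averages of $D_{i,j}$ over $i<j\le k$, over $k<i<j$, and over $i\le k<j$, respectively. Let $\bar D$ be the average over all $i<j$. For $t\in[2/N,1-2/N]$ we always write $k=\lfloor Nt\rfloor$ and $\uk=\min\{k,N-k\}$. With $g_N(t)=(|1-2t|+N^{-1/2})^{-\beta}$, define
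$$
V_N(t)=t(1-t)[U_1(k)-U_2(k)],\qquad Z_N(t)=2t(1-t)g_N(t)[U_3(k)-\bar D].
$$
All processes are set to zero outside $[2/N,1-2/N]$. The test statistic is
$$
T_N=\sup_{0<t<1}\frac{\max\{|V_N(t)|,|Z_N(t)|\}}{w(t)}.
$$
The weight $w:(0,1)\to(0,\infty)$ is measurable, bounded away from zero on compact subintervals, nondecreasing near $0$ and nonincreasing near $1$.

\begin{remark}\label{r:diag}
We refer throughout to the arXiv version of BHJ. There $Z_N$ is centered at the average over all $N^2$ pairs, zero diagonal included, which equals $(1-1/N)\bar D$. The diagonal has to be left out. If it is kept, the normalized statistic diverges under weak dependence whenever $d/N^{1-\beta}\to\infty$. In that setting the two versions have the same Brownian bridge limit when $d=o(N^{1-\beta})$. See Example \ref{ex1}.
\end{remark}

Our conditions use the least squares fit of an additive model to $D$:
$$
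a_i=\frac1{N-2}\sum_{j\ne i}(D_{i,j}-\bar D),\qquad R_{i,j}=D_{i,j}-\bar D-a_i-a_j .
$$
Thus $\sum_ia_i=0$, and $\sum_{j\ne i}R_{i,j}=0$ for every $i$. The residual $R$ is the U-centered matrix of \citet{sr}. Set
$$
\hat s^2=\frac1N\sum_{i=1}^Na_i^2,\quad \hat\rho^2=\binom N2^{-1}\sum_{i<j}R_{i,j}^2,\quad
A_k=\sum_{i\le k}a_i,\quad Q_k=\sum_{i<j\le k}R_{i,j},\quad F_k=\sum_{i<j\le k}R_{i,j}^2 .
$$
The centered jackknife pseudo-observations of $\bar D$ equal $2a_i$. The jackknife variance estimator used by BHJ is therefore
$$
\hat\sigma^2=4N\hat s^2/(N-1).
$$
When $\hat s=0$, studentized processes and statistics are defined to be $0$, and the ratios in our conditions are defined to be $+\infty$.

\section{Theoretical results}\label{s:res}

Let
$$
I(w,c)=\int_0^1\frac1{t(1-t)}\exp\Big(-\frac{cw^2(t)}{t(1-t)}\Big)dt .
$$
We write $w\in\cW$ if $I(w,c)<\infty$ for some $c>0$. We write $w\in\cW_0$ if $w$ is bounded and $I(w,c)<\infty$ for all $c>0$. For a Brownian bridge $B$, these integral conditions say that $B/w$ is bounded, and that it vanishes at $0$ and $1$, respectively. The power weights $(t(1-t))^\kappa$, $0\le\kappa<1/2$, belong to $\cW_0$.

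\subsection{Size}

\subsubsection{Arbitrary dependence}

Put $\chi(t)=\sgn(1-2t)|1-2t|^{1-\beta}$. The functional limit behind the test is
\begin{equation}\label{FC}
\frac{N^{1/2}}{\hat\sigma}\Big(\frac{V_N}w,\frac{Z_N}w\Big)\toD\Big(\frac Bw,\frac{\chi B}w\Big)\quad\mbox{in the supremum norm on }(0,1).
\end{equation}
Consider the conditions
\begin{gather}
\frac{\max_ia_i^2}{N\hat s^2}\toP0,\tag{C1}\\
\frac{\hat\rho^2}{N^{1-\beta}\hat s^2}\toP0,\tag{C2}\\
\sup_{2/N\le t\le1-2/N}\frac{|Q_k|}{\uk\,N^{1/2}\hat s\,w(t)}\toP0.\tag{C3}
\end{gather}
The first says that no single observation dominates. The second limits the degeneracy of the kernel. The third concerns the residuals near the ends of the sample.

\begin{theorem}\label{th1}
\begin{enumerate}[(i)]
\item Let $w\in\cW_0$. Then \eqref{FC} holds if and only if {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold. For the convergence of the second coordinate alone, {\rm(C1)} and {\rm(C2)} suffice.
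\item If $w\in\cW$ and {\rm(C1)--(C3)} hold, then
\begin{equation}\label{SC}
\frac{N^{1/2}}{\hat\sigma}T_N\toD\sup_{0<t<1}\frac{|B(t)|}{w(t)}.
\end{equation}
\end{enumerate}
\end{theorem}

Condition (C1) is the same for all weights. Only (C3) depends on $w$, and the next theorem shows how to decide it. Let
$$
\Omega_N=1+\int_{1/N}^{1-1/N}\frac{dt}{t(1-t)w^2(t)}.
$$

\begin{theorem}\label{th2}
\begin{enumerate}[(i)]
\item For every $w\in\cW$ we have $\Omega_N=o(N)$, and {\rm(C3)} holds if $\Omega_N\hat\rho^2/(N\hat s^2)\toP0$. In particular, it holds if $\hat\rho/\hat s=O_P(1)$.
\item If $w(t)=(t(1-t))^\kappa$ with $0<\kappa<1/2$, then {\rm(C3)} is equivalent to
\begin{equation}
\max_{2\le k\le N}\frac{F_k}{k^{2+2\kappa}N^{1-2\kappa}\hat s^2}\toP0.\tag{C3$'$}
\end{equation}
\item Let $w(t)=(t(1-t))^\kappa$ with $0\le\kappa<1/2$ and $\kappa+\beta>0$. If $2\kappa\le\beta$, then \eqref{FC} is equivalent to {\rm(C1)} and {\rm(C2)}. If $2\kappa>\beta$, it is equivalent to {\rm(C1)}, {\rm(C2)} and {\rm(C3$'$)}.
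\end{enumerate}
\end{theorem}

The simulations tabulated by BHJ use $\beta=0.9$ and $\kappa\le0.45$. For these values, the two ratios in (C1) and (C2) decide the matter.

The weight $(t(1-t))^{1/2}$ is not in $\cW$ and needs a separate statement. Put
$$
\ell=\log\log N,\qquad z_N(x)=(2\ell)^{-1/2}\big(x+2\ell+\tfrac12\log\ell-\tfrac12\log\pi\big).
$$

\begin{theorem}\label{th3}
Let $w(t)=(t(1-t))^{1/2}$, and suppose that
\begin{equation}\label{side}
\hat\rho^2/(\ell\hat s^2)\toP0.
\end{equation}
Then for every $x$,
\begin{equation}\label{cons}
\liminf_{N\to\infty}P\big\{N^{1/2}T_N/\hat\sigma\le z_N(x)\big\}\ge\exp(-2e^{-x}).
\end{equation}
Moreover,
\begin{equation}\label{DE}
P\big\{N^{1/2}T_N/\hat\sigma\le z_N(x)\big\}\to\exp(-2e^{-x})
\end{equation}
holds for one $x$, or equivalently for all $x$, if and only if
\begin{equation}
\frac{\ell}{N\hat s^2}\sum_{i=1}^Na_i^2\,\one\{|a_i|>N^\epsilon\hat s\}\toP0\quad\mbox{for every }\epsilon>0.\tag{C4}
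\end{equation}
\end{theorem}

The inequality \eqref{cons} needs no tail condition, not even (C1). It can fail if the ratio in \eqref{side} is only bounded in probability; see Example \ref{ex2}.

We now express the conditions through the distribution of the data. Suppose $H_0$ holds and $ED_{1,2}^2<\infty$. Write the Hoeffding decomposition as
$$
D_{i,j}=ED_{1,2}+\zeta_i+\zeta_j+y_{i,j},\qquad \zeta_1=E[D_{1,2}\,|\,\bX_1]-ED_{1,2},
$$
and let $s^2=E\zeta_1^2$ and $\rho^2=Ey_{1,2}^2$.

\begin{proposition}\label{pr1}
Suppose that $s>0$, and that $s^{-2}E\zeta_1^2\one\{|\zeta_1|>\epsilon sN^{1/2}\}\to0$ for every $\epsilon>0$.
\begin{enumerate}[(i)]
\item If $\rho^2=o(Ns^2)$, then {\rm(C1)} holds and $\hat\sigma/(2s)\toP1$. If $\rho=O(s)$, then \eqref{SC} holds for every $w\in\cW$.
\item For $w$ as in Theorem \ref{th2}(iii), \eqref{FC} holds if $\rho^2/s^2=o(N^{1-\max\{\beta,2\kappa\}})$. This condition is also necessary when $E|y_{1,2}|\ge c\rho$ for a fixed $c>0$.
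\item If $\rho^2=o(\ell s^2)$, and $\ell s^{-2}E\zeta_1^2\one\{|\zeta_1|>sN^\epsilon\}\to0$ for every $\epsilon>0$, then \eqref{DE} holds for $w(t)=(t(1-t))^{1/2}$. It remains true with $2s$ in place of $\hat\sigma$.
\end{enumerate}
\end{proposition}

\subsubsection{Weak dependence}

In this subsection and the next, $H_0$ holds and $\min\{N,d\}\to\infty$. Let
$$
\Xi=d^{-1/2}\sum_{j=1}^d\big(|X_{1,j}-X_{2,j}|^p-E|X_{1,j}-X_{2,j}|^p\big).
$$

\begin{assumption}\label{as2}
The variables $\Xi^2$ are uniformly integrable, $ED_{1,2}^p\to\mathfrak a\in(0,\infty)$, and $\var(E[\Xi\,|\,\bX_1])\to\tau^2>0$.
\end{assumption}

\begin{theorem}\label{th4}
Suppose Assumption \ref{as2} holds, and let $\sigma=(2/p)\mathfrak a^{1/p-1}\tau$. Then $d\hat\sigma^2\toP\sigma^2$, and for every $w\in\cW$,
\begin{equation}\label{WC}
\sigma^{-1}(Nd)^{1/2}T_N\toD\sup_{0<t<1}\frac{|B(t)|}{w(t)}.
\end{equation}
If also $E|\Xi|^r=O(1)$ for some $r>2$, then the conclusions of Proposition \ref{pr1}(iii) hold.
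\end{theorem}

The assumptions of Theorems 3.1 and 3.2 of BHJ include $E|\Xi|^\alpha=O(1)$ with $\alpha>6$. Their studentized Darling--Erd\H{o}s theorem also assumes a rate of convergence for $\hat\sigma$, which is not needed here. For i.i.d.\ coordinates, Assumption \ref{as2} cannot be weakened.

\begin{theorem}\label{th5}
Let the coordinates be independent copies of a fixed random variable $X$, and let $w\in\cW$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a constant $\sigma\in(0,\infty)$ such that \eqref{WC} holds as $\min\{N,d\}\to\infty$.
\item $E|X|^{2p}<\infty$, and $X$ is neither constant nor uniformly distributed on two points.
\end{enumerate}
\end{theorem}

Studentizing does not lower the exponent $2p$ needed for \eqref{FC}; see Example \ref{ex3}.

\subsubsection{Strong dependence}

Let $Y_d$ be the step function equal to $X_{1,j}$ on $((j-1)/d,j/d]$, and let $\|\cdot\|$ be the norm of $L_p[0,1]$.

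\begin{assumption}\label{as3}
There is a random element $Y$ of $L_p[0,1]$ with $E\|Y\|^2<\infty$ and $E\|Y_d-Y\|^2\to0$. With $\mathcal H(f)=E\|Y-f\|$, we have $\gamma^2=\var\mathcal H(Y)>0$.
\end{assumption}

\begin{theorem}\label{th6}
Under Assumption \ref{as3}, $\hat\sigma\toP2\gamma$ and \eqref{SC} holds for every $w\in\cW$. If also $E\|Y_d\|^r=O(1)$ for some $r>2$, then the conclusions of Proposition \ref{pr1}(iii) hold.
\end{theorem}

The corresponding assumptions of BHJ require continuous paths and at least four moments. They imply $\|Y_d-Y\|\to0$ almost surely and $E\|Y_d\|^r=O(1)$ for some $r>2$, so they are covered. Note that the normalizing constant is $2\gamma$; it is printed as $\gamma$ in their Theorem 3.3.

\subsection{On implementation}

Once the distances are known, the ratios in (C1)--(C4) and (C3$'$) can be computed in $O(N^2)$ operations. They can therefore be reported along with the test.

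A small change of the statistic removes (C3). If $V_N$ is computed from $a_i+a_j$ instead of $D_{i,j}$, the term $\sR_V$ in Lemma \ref{l1} disappears. The proof of Theorem \ref{th1} then shows that \eqref{FC} is equivalent to (C1) and (C2), for every $w\in\cW_0$ and every $\beta$. If the same change is made in $Z_N$, the residuals vanish, and the proof of Theorem \ref{th3} gives \eqref{cons} under Assumption \ref{as1} alone. The choice $D_{i,j}=X_i+X_j$ for real observations gives the classical standardized CUSUM test. That test is thus asymptotically conservative uniformly over all distributions.

\section{Conclusion}\label{s:conc}

Whether the processes of BHJ have their Brownian bridge limit is determined by the additive fit to the distance matrix. Dimension, moments and dependence between coordinates matter only through (C1)--(C3). Our results have two limitations. For general weights, and for $\kappa=\beta=0$, we have not reduced the exact condition (C3) to an equivalent condition on sums of squares. Also, the necessity in Theorem \ref{th1} concerns the processes; necessity for the statistic itself is proved in the settings of Theorems \ref{th3} and \ref{th5}. We have not studied power.

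\appendix

\section{Some examples}\label{a:ex}

\begin{example}[Diagonal terms]\label{ex1}
Centering $Z_N$ at $(1-1/N)\bar D$ adds $2t(1-t)g_N(t)\bar D/N$ to it. Under Assumption \ref{as2}, $\bar D\toP\mathfrak a^{1/p}$. For $w\in\cW$, the supremum of $t(1-t)g_N(t)/w(t)$ is of exact order $N^{\beta/2}$. After multiplication by $(Nd)^{1/2}$, the added term is thus of exact order $(d/N^{1-\beta})^{1/2}$. Together with \eqref{WC}, this proves Remark \ref{r:diag}. Divergence occurs, for instance, for standard normal vectors with $d=N$ and $\beta>0$.
\end{example}

\begin{example}[Nearly fair coins]\label{ex2}
Let $p=1$, and let the coordinates be independent Bernoulli variables with mean $q=1/2+\epsilon_N$, where $0<\epsilon_N\le1/4$. With $u_{i,j}=X_{i,j}-q$,
$$
\zeta_1=-\frac{2\epsilon_N}d\sum_{j=1}^du_{1,j},\qquad y_{1,2}=-\frac2d\sum_{j=1}^du_{1,j}u_{2,j},\qquad\frac{\rho^2}{s^2}=\frac{q(1-q)}{\epsilon_N^2}.
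$$
Both $\zeta_1/s$ and $y_{1,2}/\rho$ have bounded fourth moments. By Proposition \ref{pr1}(ii), for the weights considered there and for any $d$, \eqref{FC} holds if and only if $\epsilon_N^2N^{1-\max\{\beta,2\kappa\}}\to\infty$. This includes cases with $\tau^2=0$, which BHJ exclude.

Now take $\epsilon_N=\ell^{-1/2}$, $d\to\infty$ and $w(t)=(t(1-t))^{1/2}$. Then $\hat s/s\toP1$. By \eqref{pop} below, the ratio in \eqref{side} is $O_P(1)$ and $R_{1,2}/\rho$ is asymptotically standard normal. Lemma \ref{l1} at $t=2/N$ gives $N^{1/2}T_N/(2\hat s)\ge|R_{1,2}|/(9\hat s)-O_P(1)$. Hence $N^{1/2}T_N/\hat\sigma$ exceeds $2\ell^{1/2}$ with probability bounded away from zero, and \eqref{cons} fails for large $x$.
\end{example}

\begin{example}[Heavy tails]\label{ex3}
Let the coordinates be i.i.d.\ with $P\{|X|>x\}\sim x^{-\alpha p}$, where $1<\alpha<2$. We have
$$
\big||x-y|^p-|x|^p-|y|^p\big|\le C\max\{|x|,|y|\}^{p-1}\min\{|x|,|y|\}.
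$$
At two independent copies of $X$, the right side has a finite moment of some order larger than $\alpha$. Fix $N$ and let $d\to\infty$. By the Marcinkiewicz--Zygmund law and the delta method, the variables $d^{1-1/\alpha}(D_{i,j}-(ED_{1,2}^p)^{1/p})$ converge jointly in law to $S_i+S_j$, where the $S_i$ are i.i.d., centered and $\alpha$-stable. So the ratio in (C1) converges in law to $\max_i(S_i-\bar S)^2/\sum_i(S_i-\bar S)^2$. By Lemma \ref{known}(h), this does not tend to zero in probability as $N\to\infty$. Thus (C1) and \eqref{FC} fail when $d$ grows fast enough with $N$.
\end{example}

\begin{example}[A fixed kernel with infinite variance]\label{ex4}
Let $D_{i,j}=h(\bX_i,\bX_j)$ for a fixed symmetric kernel and a fixed distribution. Suppose that $E|D_{1,2}|^{4/3}<\infty$, and that $\zeta_1$ is nondegenerate and in the domain of attraction of the normal law. Put $y'_{i,j}=y_{i,j}\one\{|y_{i,j}|\le N^{3/2}\}$. With probability tending to one, $y'_{i,j}=y_{i,j}$ for all pairs. Also $E(y_{1,2}')^2=o(N)$, so $\hat\rho^2=o_P(N)$.

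Next, $|E[y'_{i,j}\,|\,\bX_i]|\le N^{-1/2}G_i$, where the $G_i=E[|y_{i,j}|^{4/3}\,|\,\bX_i]$ are i.i.d.\ and integrable. Hence
$$
\sum_i(a_i-\zeta_i+\bar\zeta)^2\le\frac1{(N-2)^2}\sum_i\Big(\sum_{j\ne i}y_{i,j}\Big)^2\le\frac CN\sum_iG_i^2+o_P(N)=o_P(N).
$$
Since $\bar\zeta\to0$ and $\liminf N^{-1}\sum_i\zeta_i^2>0$ almost surely, Lemma \ref{known}(h) gives (C1), and (C2) holds with $\beta=0$. For this $\beta$ and every $w\in\cW_0$, Theorem \ref{th1} shows that $N^{1/2}Z_N/(\hat\sigma w)$ converges to $(1-2t)B(t)/w(t)$. \citet{csw} assume $5/3$ moments to studentize this process.
\end{example}

\section{Preliminary lemmas}\label{a:pre}

Let $\Pi$ be a uniform random permutation, independent of $D$. By Assumption \ref{as1} we may replace $D_{i,j}$ by $D_{\Pi(i),\Pi(j)}$. This does not change $\hat s$, $\hat\rho$, or the ratios in (C1) and (C4).

In this appendix we condition on $D$. The array is nonrandom, and $A_k$, $Q_k$, $F_k$ are computed after permuting it. The constants $C$ and the $O_P$ bounds may depend on $w$ and $\beta$, but not on $N$ or the array. They therefore also hold unconditionally. Limit statements are transferred to random arrays by passing to subsequences along which the hypotheses hold almost surely.

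We write $(n)_r=n(n-1)\cdots(n-r+1)$, and $W^*(x)=\sup_{y\le x}|W(y)|$ for a Wiener process $W$. We let $\sV$, $\sZ$ and $\sT$ be $V_N$, $Z_N$ and $T_N$ multiplied by $N^{1/2}/(2\hat s)$. The factor $\hat\sigma/(2\hat s)=1+O(1/N)$ affects none of our limits. Results quoted from the literature are stated in Lemma \ref{known}.

\begin{lemma}\label{l1}
Let $\phi(t)=N^2t(1-t)/(k(N-k))$ and $\chi_N(t)=g_N(t)(1-2k/N)$. Then $\sV=\sA+\sR_V$ and $\sZ=\chi_N\sA+\sR_Z$, where
$$
\sA=\frac{\phi A_k}{N^{1/2}\hat s},\qquad \sR_V=\frac{\phi\,c_kQ_k}{N^{1/2}\hat s},\qquad\sR_Z=-\frac{2\phi\,g_NQ_k}{N^{3/2}\hat s},\qquad c_k=\frac{(N-1)(N-2k)}{N(k-1)(N-k-1)}.
$$
Moreover $|\phi-1|\le1/\uk$, $|\chi_N-\chi|\le3N^{(\beta-1)/2}$ and $|c_k|\le2/\uk$. If $\uk\le N/4$, then $|c_k|\ge1/(3\uk)$.
\end{lemma}

\begin{proof}
Summing the first $k$ rows of $R$, and then the last $N-k$ rows, gives
\begin{equation}\label{Qsym}
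\sum_{i\le k<j}R_{i,j}=-2Q_k,\qquad\sum_{k<i<j}R_{i,j}=Q_k .
\end{equation}
Hence
$$
U_1-\bar D=\frac{2A_k}k+\frac{2Q_k}{(k)_2},\qquad U_2-\bar D=-\frac{2A_k}{N-k}+\frac{2Q_k}{(N-k)_2},\qquad U_3-\bar D=\frac{(N-2k)A_k-2Q_k}{k(N-k)},
$$
and the identities follow. The bounds on $\phi$ and $c_k$ are immediate. For $\chi_N$, use $|t-k/N|\le1/N$ and the inequality $0\le u^{1-\beta}-u(u+h)^{-\beta}\le h^{1-\beta}$, valid for $u\ge0$ and $h>0$.
\end{proof}

By \eqref{Qsym}, reversing the order of the sample turns $(A_k,Q_k)$ into $(-A_{N-k},Q_{N-k})$.

\begin{lemma}\label{l2}
We have $E\max_kA_k^2\le CN\hat s^2$, and $E\max_{\uk\le n}Q_k^2\le Cn^2\hat\rho^2$ for every $n\ge2$. Consequently,
\begin{gather}
\sup_t\frac{|\sR_Z(t)|}{(t(1-t))^{1/2}}=O_P\big(N^{(\beta-1)/2}\hat\rho/\hat s\big),\label{RZ}\\
\max_{\uk\ge n}\uk^{-3/2}|Q_k|=O_P(n^{-1/2}\hat\rho)\quad\mbox{uniformly in }n,\label{Q32}\\
\sup_t\frac{|Q_k|}{\uk\,w(t)}=O_P(\Omega_N^{1/2}\hat\rho).\label{Qw}
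\end{gather}
\end{lemma}

\begin{proof}
By reversal it suffices to treat $k\le n\le N/2$. Expand $Q_n^2$ as a sum over ordered couples of pairs. Since the rows of $R$ sum to zero, the products $R_{i,j}R_{i',j'}$ sum to $F_N$, $-2F_N$ and $F_N$ over the couples with two, one and no common labels, respectively. With $p_r=(n)_r/(N)_r$,
$$
EQ_n^2=(p_2-2p_3+p_4)F_N\le p_2F_N\le n^2\hat\rho^2 .
$$
By \eqref{Qsym}, $2Q_k/(N-k)_2$ is the average of $R$ over the pairs of labels not drawn by time $k$, so it is a martingale. Likewise $A_k/(N-k)$ is a martingale, and $EA_n^2\le n\hat s^2$. Doob's inequality gives both maximal bounds.

Summing over dyadic ranges of $\uk$ gives \eqref{Q32}. It also gives $\max\uk^{-1/2}|Q_k|=O_P(N^{1/2}\hat\rho)$, which yields \eqref{RZ} because $g_N\le N^{\beta/2}$. For \eqref{Qw}, note that if $t\ge2^j/N$ lies in the interval near $0$ where $w$ is monotone, then
$$
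\frac1{w^2(t)}\le\frac1{\log2}\int_{2^{j-1}/N}^{2^j/N}\frac{du}{uw^2(u)}.
$$
Sum over $j\ge1$, argue in the same way near $1$, and use the lower bound on $w$ in between.
\end{proof}

The next lemma compares $Q_k$ with $F_k^{1/2}$. It uses only that $R$ is symmetric with zero row sums. Let $\mathcal G_n$ be generated by $\Pi(n+1),\ldots,\Pi(N)$.

\begin{lemma}\label{l3}
\begin{enumerate}[(i)]
\item If $K$ is binomial$(n,1/2)$ and independent of $\Pi$, then $P\{|Q_K|\ge F_n^{1/2}/8\,|\,\mathcal G_n\}\ge1/144$.
\item Let $0<\kappa<1/2$, $Q^*=\max_{2\le k\le N}k^{-1-\kappa}|Q_k|$ and $\Lambda=\max_{2\le k\le N}k^{-2-2\kappa}F_k$. For all $x>0$,
$$
\tfrac1{144}P\{\Lambda>64x^2\}\le P\{Q^*>x\}\le C_\kappa(1+x^{-2})\,E\min\{\Lambda,1\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\mathcal G_n$, the first $K$ labels form a uniformly distributed subset of the first $n$ labels. So $Q_K$ has the law of $\frac14\sum R_{u,v}(1+\varepsilon_u)(1+\varepsilon_v)$. Here the sum is over pairs of these $n$ labels, and the $\varepsilon_u$ are independent random signs. The second moment is at least $F_n/16$. Lemma \ref{known}(f) and the Paley--Zygmund inequality give the lower bound $(3/4)^2/81=1/144$.

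(ii) The event that $n$ is the largest index with $F_n>64x^2n^{2+2\kappa}$ belongs to $\mathcal G_n$. Applying (i) on each of these events gives the left inequality.

For the right inequality, let $\nu$ be the largest $n\ge2$ with $F_n>n^{2+2\kappa}$, and let $\nu=2$ if there is none. For $n\ge3$, the indicator $\iota_n=\one\{\nu<n\}$ is $\mathcal G_n$-measurable, and it is nondecreasing in $n$. Passing from $n$ to $n-1$ removes a uniformly chosen label. Hence $f_n=F_n/(n)_2$ and $q_n=Q_n/(n)_2$ are martingales as $n$ decreases, and $q_N=0$. By optional stopping, $E\iota_mf_m=E\iota_mf_\nu$. On $\{\nu<N\}$ we have $F_\nu\le F_{\nu+1}\le(\nu+1)^{2+2\kappa}$ and $F_\nu\le\Lambda\nu^{2+2\kappa}$, so $f_\nu\le C\nu^{2\kappa}\min\{\Lambda,1\}$. Since $\kappa>0$,
\begin{equation}\label{sumf}
\sum_{m=3}^Nm^{-1-2\kappa}E\iota_mf_m=E\Big[f_\nu\sum_{\nu<m\le N}m^{-1-2\kappa}\Big]\le C_\kappa E\min\{\Lambda,1\}.
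\end{equation}

Let $r_u$ be the row sums of $R$ restricted to the first $n$ labels, and let $\Gamma_n=\sum_ur_u^2$. Then $\Gamma_N=0$. Removing the label $v$ replaces $r_u$ by $r_u-R_{u,v}$, and $Q_n$ by $Q_n-r_v$. Averaging over $v$ gives
$$
E[\Gamma_{n-1}\,|\,\mathcal G_n]=\Big(1-\frac3n\Big)\Gamma_n+\frac2nF_n,\qquad \var(q_{n-1}\,|\,\mathcal G_n)\le Cn^{-5}\Gamma_n .
$$
For $n\ge4$, divide the first relation by $(n-1)_3$ and use $\iota_{n-1}\le\iota_n$. Iterating from $N$ downwards, we obtain
$$
\frac{E\iota_n\Gamma_n}{(n)_3}\le\sum_{m>n}\frac{2E\iota_mF_m}{(m)_4}\le C\sum_{m>n}m^{-2}E\iota_mf_m,\qquad n\ge3 .
$$
On $\{\Lambda\le1\}$ we have $q_k=\sum_{n>k}\iota_n(q_{n-1}-q_n)$ for all $k\ge2$. Also $Q^*\le\max_kk^{1-\kappa}|q_k|$. Apply the H\'ajek--R\'enyi inequality in reversed time, in which the weights $k^{1-\kappa}$ decrease:
$$
P\{Q^*>x,\ \Lambda\le1\}\le\frac C{x^2}\sum_{n=3}^Nn^{-3-2\kappa}E\iota_n\Gamma_n\le\frac C{x^2}\sum_{m=4}^Nm^{-2}E\iota_mf_m\sum_{n<m}n^{-2\kappa}.
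$$
Since $\kappa<1/2$, the inner sum is at most $C_\kappa m^{1-2\kappa}$. Now use \eqref{sumf} and $P\{\Lambda>1\}\le E\min\{\Lambda,1\}$.
\end{proof}

We turn to the linear part. The point of the next lemma is that its bounds do not depend on the distribution of the summands.

\begin{lemma}\label{l4}
Let $S_k=\xi_1+\cdots+\xi_k$, $k\le n$, where the $\xi_i$ are independent copies of a variable $\xi$ with $E\xi=0$ and $E\xi^2=1$. Let $L\ge1$ be an integer, and put
$$
m=4L^4,\qquad\bar k=\max\{k,m\},\qquad b_k=\bar k^{1/2}/L,\qquad\delta(x)=E\xi^2\one\{|\xi|>x\}.
$$
On an extended probability space, $S_k=W(v_k)+J_k+\Delta_k$, where $W$ is a Wiener process independent of $(J_k)$. The following hold uniformly in $n$, $L$ and the law of $\xi$.
\begin{enumerate}[(i)]
\item The $v_k$ are nonrandom, $v_0=0$, $0\le v_k-v_{k-1}\le1$, and $|v_k-v_{k-1}-1+\delta(b_k)|\le CL^{-2}$.
\item $\max_k\bar k^{-1/2}|\Delta_k|=O_P(L^{-1/3})$.
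\item $\max_k\bar k^{-1/2}|J_k|=O_P((1+\log L)^{1/2})$.
\item Call a block $[2^j,2^{j+1})$ bad if it contains a $k\ge m$ with $|J_k|>k^{1/2}/L$. The expected number of bad blocks is at most $CL^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon_k=\one\{|\xi_k|>b_k\}$ and $p_k=E\varepsilon_k$. Then $p_k\le b_k^{-2}\le1/(4L^2)$. If $\varepsilon_k=0$, put $\tilde\xi_k=\xi_k$. Otherwise draw $\tilde\xi_k$ afresh from the law of $\xi$ given $|\xi|\le b_k$. Then $\tilde\xi_k$ has this conditional law and is independent of $(\varepsilon_k,\varepsilon_k\xi_k)$. Its mean is $\mu_k=-E\varepsilon_k\xi_k/(1-p_k)$, so $|\mu_k|\le4/(3b_k)$. We have the decomposition into centered terms
$$
\xi_k=(\tilde\xi_k-\mu_k)-\varepsilon_k(\tilde\xi_k-\mu_k)+\eta_k,\qquad\eta_k=\varepsilon_k\xi_k+(1-\varepsilon_k)\mu_k .
$$
Put $J_k=\sum_{i\le k}\eta_i$ and $v_k=\sum_{i\le k}\var\tilde\xi_i$. Conditioning on $|\xi|\le b_k$ does not increase the second moment, and $\var\tilde\xi_k=(1-\delta(b_k))/(1-p_k)-\mu_k^2$. This proves (i).

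For every $x>0$, the sum of $\bar k^{-3/2}$ over all $k$ with $\bar k\ge x$ is at most $3x^{-1/2}$. Taking $x=L^2\xi^2$, we get
$$
\sum_k\bar k^{-3/2}E|\tilde\xi_k-\mu_k|^3\le CE\Big[|\xi|^3\sum_k\bar k^{-3/2}\one\{\bar k\ge L^2\xi^2\}\Big]\le C/L .
$$
Apply Lemma \ref{known}(c) to the variables $\bar k^{-1/2}(\tilde\xi_k-\mu_k)$, and sum by parts. This gives a Wiener process $W$ with
$$
E\max_k\bar k^{-3/2}\Big|\sum_{i\le k}(\tilde\xi_i-\mu_i)-W(v_k)\Big|^3\le C/L .
$$
We generate $W$ from $(\tilde\xi_k)$ and independent randomization, so it is independent of $(J_k)$. The independent terms $\varepsilon_k(\tilde\xi_k-\mu_k)$ have variances at most $p_k$, and $\sum_kp_k/\bar k\le L^2\sum_k\bar k^{-2}\le L^{-2}$. The H\'ajek--R\'enyi inequality completes the proof of (ii).

For (iii), let $\eta'_k$ be $\xi_k\one\{\xi_k^2>\bar k\}$ minus its mean. Then
$$
\sum_k\bar k^{-1/2}E|\eta'_k|\le2E\Big[|\xi|\sum_{k<\xi^2}k^{-1/2}\Big]\le4,
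$$
and
$$
\sum_k\frac{\var(\eta_k-\eta'_k)}{\bar k}\le2E\Big[\xi^2\sum_k\frac{\one\{\xi^2\le\bar k<L^2\xi^2\}}{\bar k}\Big]+2\sum_k\frac{p_k}{\bar k}\le C(1+\log L).
$$
Apply Markov's inequality to the first part and the H\'ajek--R\'enyi inequality to the second.

Finally, the number of bad blocks is at most
$$
L\sum_{j:\,2^{j+1}>m}2^{-j/2}\sum_{k<2^{j+1}}|\eta_k|\le CL\sum_k\bar k^{-1/2}|\eta_k| .
$$
Since $E|\eta_k|\le2E|\xi|\one\{L^2\xi^2>\bar k\}$, the last sum has mean at most $4L$. This proves (iv).
\end{proof}

We pass from sampling with replacement to sampling without replacement by a coupling in the spirit of \citet{haj}.

\begin{lemma}\label{l5}
Let $\hat s=1$. We can construct $\Pi$ together with two independent random walks $S$ and $S'$, whose steps are drawn uniformly from $a_1,\ldots,a_N$, such that uniformly in $1\le n\le N/4$,
$$
\max_{k\le n}k^{-1/2}\big(|A_k-S_k|+|A_{N-k}+S'_k|\big)=O_P\big((n/N)^{1/2}\big).
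$$
\end{lemma}

\begin{proof}
Fill the positions in the order $1,N,2,N-1,\ldots$. At step $r$, draw a label $\omega_r$ uniformly and independently of the past. Assign $\omega'_r=\omega_r$ if this label is unused. Otherwise let $\omega'_r$ be a uniformly chosen unused label. The result is a uniform permutation. Let $S$ and $S'$ sum the $a_{\omega_r}$ over the odd and the even steps, respectively.

The difference $x_r=a_{\omega'_r}-a_{\omega_r}$ vanishes outside an event of probability $(r-1)/N$. Given that event, each of $\omega_r$ and $\omega'_r$ is uniform by symmetry. So $Ex_r^2\le4r/N$. The conditional mean of $x_r$ given the past is $-(N-r+1)^{-1}\sum_{j<r}a_{\omega'_j}$. Its $L^1$ norm is at most $2r^{1/2}/N$ for $r\le N/2$. The conditional means therefore contribute $O_P(n/N)$ to the maximum. By the H\'ajek--R\'enyi inequality, the martingale parts contribute $O_P((n/N)^{1/2})$.
\end{proof}

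\begin{lemma}\label{l6}
Let $\hat s=1$ and $w\in\cW$. Then $\sup|\sA|/w=O_P(1)$. If $\max_ia_i^2=o(N)$, then $\sup|\sA|/w\toD\sup|B|/w$. If in addition $w\in\cW_0$, then $\sA/w\toD B/w$.
\end{lemma}

\begin{proof}
Lemma \ref{l5}, and Lemma \ref{l4} with $L=1$, give $|A_k|\le W^*(k)+O_P(1)k^{1/2}$ uniformly in $k\le N/4$. Both $W^*(k)/k$ and $W^*(k)-W^*(k-1)$ are almost surely $O(k^{1/2})$. Hence
$$
(1+1/k)|A_k|\le W^*(k-1)+O_P(1)k^{1/2}.
$$
The same bound holds for $A_{N-k}$ with another Wiener process. Also $\uk-1\le N\min\{t,1-t\}$. Let $t_0<1/5$ be so small that $w$ is monotone on $(0,t_0]$ and on $[1-t_0,1)$. Then
\begin{equation}\label{edge}
\sup_{t\le t_0}\frac{|\sA(t)|}{w(t)}\le\sup_{t\le t_0}\frac{N^{-1/2}|W(Nt)|}{w(t)}+O_P(1)\sup_{t\le t_0}\frac{t^{1/2}}{w(t)},
\end{equation}
and likewise near $1$. With Lemmas \ref{l2} and \ref{known}(a), this proves the first claim.

The law of the first term on the right of \eqref{edge} does not depend on $N$. By Lemma \ref{known}(a), as $t_0\downarrow0$ the right side tends in probability, uniformly in $N$, to the constant $\lambda_0=\limsup_{t\downarrow0}|B(t)|/w(t)$. Near $1$ we get the analogous constant $\lambda_1$. On $[t_0,1-t_0]$ we have $\sA/w\toD B/w$ by Lemma \ref{known}(b). The supremum of $|B|/w$ over this interval increases to $\sup|B|/w$, which is almost surely at least $\max\{\lambda_0,\lambda_1\}$. This proves the second claim. For $w\in\cW_0$ both constants are zero, which proves the third.
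\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th6}}\label{a:pf}

\noindent{\bf Proof of Theorem \ref{th1}.}
We begin with sufficiency. Under (C1), Lemma \ref{l6} gives the limits for $\sA$. By Lemma \ref{known}(a), $w(t)\ge c(t(1-t))^{1/2}$ for some $c>0$. So (C2) and \eqref{RZ} give $\sup|\sR_Z|/w\toP0$. By Lemma \ref{l1}, (C3) gives $\sup|\sR_V|/w\toP0$. Since $\chi_N\to\chi$ uniformly and $|\chi|\le1$, all the sufficiency statements follow.

Now suppose that $w\in\cW_0$ and \eqref{FC} holds. Since $w$ is bounded, $(\sV,\sZ)\toD(B,\chi B)$. In particular $P\{\hat s=0\}\to0$. On the window $|t-1/2|\le10N^{-1/2}$, the supremum of $|\sZ|$ tends to zero in probability, because $\chi B$ is continuous and vanishes at $1/2$. So does the supremum of $|\chi_N\sA|$, by Lemma \ref{l2}. On this window $g_N\ge N^{\beta/2}/21$. Therefore
$$
N^{(\beta-3)/2}\hat s^{-1}\max_{|k-N/2|\le10N^{1/2}}|Q_k|\toP0 .
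$$
A binomial$(N,1/2)$ variable falls outside this range of $k$ with probability at most $1/400$. By Lemma \ref{l3}(i) with $n=N$, given $D$ the maximum is at least $F_N^{1/2}/8\ge N\hat\rho/16$ with probability at least $1/288$. This proves (C2).

By (C2) and Lemma \ref{l2}, for every $t_0>0$ the supremum in (C3), restricted to $[t_0,1-t_0]$, tends to zero in probability. Hence $A_{\lfloor Nt\rfloor}/(N^{1/2}\hat s)$ converges on $[1/5,4/5]$ to a continuous process, and its largest jump there tends to zero. Given $D$, a label maximizing $|a_i|$ is placed in $[N/4,3N/4]$ with probability at least $1/3$. This proves (C1).

By Lemma \ref{l6}, both $\sV/w$ and $\sA/w$ now converge to $B/w$, which vanishes at $0$ and $1$. Since $\sR_V=\sV-\sA$, for every $\epsilon>0$,
$$
\lim_{t_0\downarrow0}\limsup_{N\to\infty}P\Big\{\sup_{t\notin[t_0,1-t_0]}|\sR_V(t)|/w(t)>\epsilon\Big\}=0 .
$$
The lower bound on $|c_k|$ in Lemma \ref{l1} now gives (C3).\qed

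\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
By Lemma \ref{known}(a), the integrand of $\Omega_N$ is $o((t(1-t))^{-2})$ at both endpoints, so $\Omega_N=o(N)$. The rest of (i) follows from \eqref{Qw}.

For (ii), divide $R$ by $N^{1/2-\kappa}\hat s$. Up to constant factors, the supremum in (C3) is then the larger of $\max_kk^{-1-\kappa}|Q_k|$ and $\max_k(N-k)^{-1-\kappa}|Q_k|$. By reversal these have the same law. The ratio in (C3$'$) becomes $\Lambda$. Integrating the inequalities of Lemma \ref{l3}(ii) over $D$ gives the equivalence.

For (iii), $\Omega_N$ is $O(N^{2\kappa})$ if $\kappa>0$ and $O(\log N)$ if $\kappa=0$. So (C2) implies (C3) when $2\kappa\le\beta$ and $\beta>0$. If $2\kappa>\beta$, then $\kappa>0$ and (ii) applies. Now use Theorem \ref{th1}.\qed

\medskip\noindent{\bf Proof of Theorem \ref{th3}.}
We first treat nonrandom arrays with $\hat s=1$ and $\hat\rho=o(\ell^{1/2})$. Put $L=\lceil\ell^2\rceil$, $m=4L^4$ and $n=\lfloor N/\log N\rfloor$. Apply Lemma \ref{l4} independently to the two walks of Lemma \ref{l5}. Here $\delta(x)=N^{-1}\sum_ia_i^2\one\{|a_i|>x\}$. Let
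$$
M=\max_{m\le k\le n}k^{-1/2}|W(v_k)|,
$$
and let $M'$ be the independent copy obtained from $S'$.

\smallskip\noindent{\it Step 1: reduction to $M$ and $M'$.} We claim that
\begin{equation}\label{red}
\max\{\sT,\ell^{1/2}\}=\max\{M,M',\ell^{1/2}\}+o_P(\ell^{-1/2}).
\end{equation}
By \eqref{RZ}, $\sup|\sR_Z|/w=o_P(\ell^{-1/2})$. By \eqref{Q32}, $|\sR_V|/w$ is uniformly $o_P(\ell^{1/2})$, and it is uniformly $o_P(\ell^{-1/2})$ on $\uk\ge m$. Also
$$
|\sA(t)|/w(t)=\uk^{-1/2}|A_k|\big(1+O(1/\uk+\uk/N)\big),
$$
and the last factor is $1+o(1/\ell)$ for $m\le\uk\le n$. By symmetry it remains to study $k^{-1/2}|A_k|$ for $k\le N/2$.

If $\mathcal J$ is a finite set of integers independent of $W$, the reflection principle and a union bound give
\begin{equation}\label{blocks}
\max_{j\in\mathcal J}2^{-j/2}W^*(2^{j+1})=O_P\big((\log(2+|\mathcal J|))^{1/2}\big).
\end{equation}
In particular $M=O_P(\ell^{1/2})$. The maximum of $k^{-1/2}|A_k|$ is $O_P((\log\ell)^{1/2})$ over each of the following four ranges.
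\begin{itemize}
\item For $k\le m$, use Lemma \ref{l5} and the H\'ajek--R\'enyi inequality for $S$.
\item For $N/4\le k\le N/2$, use Lemma \ref{l2}.
\item The range $n\le k\le N/4$ meets $O(\ell)$ dyadic blocks. Use Lemmas \ref{l5} and \ref{l4}(ii),(iii), the bound $v_k\le k$, and \eqref{blocks}.
\item For $k\in[m,n]$ in a bad block, argue in the same way. There are $O_P(L^2)$ bad blocks, and they are independent of $W$. On this range the bound also holds for $k^{-1/2}|W(v_k)|$.
\end{itemize}
For all other $k\in[m,n]$, uniformly,
$$
k^{-1/2}|A_k-W(v_k)|\le L^{-1}+O_P(L^{-1/3})+O_P((\log N)^{-1/2})=o_P(\ell^{-1/2}).
$$
Together with Lemma \ref{l1}, this proves \eqref{red}. Now $z_N(x)\sim(2\ell)^{1/2}$ and $z_N(x+\epsilon)-z_N(x)=\epsilon(2\ell)^{-1/2}$. So for every $\epsilon>0$,
\begin{equation}\label{sand}
P\{M\le z_N(x-\epsilon)\}^2-o(1)\le P\{\sT\le z_N(x)\}\le P\{M\le z_N(x+\epsilon)\}^2+o(1).
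\end{equation}

\smallskip\noindent{\it Step 2: the lower bound.} Let $\cM(y_1,y_2)=\sup_{y_1\le y\le y_2}y^{-1/2}|W(y)|$. Since $v_k\le k$, we have $M\le\max\{W^*(1),\cM(1,N)\}$. Lemma \ref{known}(d) and \eqref{sand} give \eqref{cons}.

\smallskip\noindent{\it Step 3: sufficiency of {\rm(C4)}.} Suppose $\ell\delta(N^\epsilon)\to0$ for all $\epsilon>0$, and fix $0<u<1$. For large $N$ and $i\ge N^{u/2}$ we have $b_i\ge N^{u/5}$. By Lemma \ref{l4}(i), $v_k/k=1-o(1/\ell)$ uniformly in $N^u\le k\le n$. Every point of $[2N^u,n/2]$ is within distance $1$ of one of these $v_k$. The largest oscillation of $W$ over unit subintervals of $[0,N]$ is $O_P((\log N)^{1/2})$. Hence $M\ge\cM(2N^u,n/2)-o_P(\ell^{-1/2})$, and
$$
\limsup_{N\to\infty}P\{M\le z_N(x)\}\le\exp(-(1-u)e^{-x}).
$$
Let $u\downarrow0$. Then \eqref{sand} and Step 2 give \eqref{DE}.

\smallskip\noindent{\it Step 4: necessity of {\rm(C4)}.} Suppose $\ell\delta(N^{u/2})\ge2\eta$ along a subsequence, where $0<u<1$ and $\eta>0$. By Lemma \ref{l4}(i), $v_k\le(1-\eta/\ell)k$ for $k\le N^u$ and large $N$. For $k>N^u$, either $v_k\ge N^u/4$ or $v_k\le k/4$. Therefore
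$$
M\le\max\big\{W^*(1),\ \tfrac12\cM(1,N),\ (1-\eta/\ell)^{1/2}\cM(1,N^u),\ \cM(N^u/4,N)\big\}.
$$
The first two terms are below $\ell^{1/2}$ with probability tending to one. Also $(1-\eta/\ell)^{-1/2}z_N(x)=z_N(x+\eta+o(1))$. By Lemma \ref{known}(d),(e) and \eqref{sand}, along the subsequence,
\begin{equation}\label{gap}
\liminf P\{\sT\le z_N(x)\}\ge\exp\big(-2(ue^{-\eta}+1-u)e^{-x}\big)=\exp(-2e^{-x})+c,
\end{equation}
where $c=c(x,u,\eta)>0$.

\smallskip\noindent{\it Step 5: random arrays.} Let $P_N=P\{\sT\le z_N(x)\,|\,D\}$. Within any subsequence, pass to one along which \eqref{side} holds almost surely. By Step 2 and \eqref{gap}, almost surely,
$$
\liminf\big(P_N-c\,\one\{\ell\delta(N^{u/2})\ge2\eta\}\big)\ge\exp(-2e^{-x}).
$$
Fatou's lemma gives \eqref{cons}. It also shows that \eqref{DE}, for one $x$, forces $P\{\ell\delta(N^{u/2})\ge2\eta\}\to0$ for all $u$ and $\eta$. Since $\delta$ is nonincreasing, this is (C4). Conversely, under (C4) we may assume that its convergence is almost sure for all rational $\epsilon$, and hence for all $\epsilon$. Step 3 and dominated convergence then give \eqref{DE} for every $x$.\qed

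\medskip\noindent{\bf Proof of Proposition \ref{pr1}.}
By linearity, $a_i=\zeta_i-\bar\zeta+e_i$ and $R_{i,j}=y_{i,j}-\bar y-e_i-e_j$. Here $\bar\zeta$ and $\bar y$ are sample averages, and the $e_i$ are the values $(N-2)^{-1}\sum_{j\ne i}y_{i,j}$ minus their average. The $y_{i,j}$, $i<j$, are centered and uncorrelated. Also $\sum R_{i,j}^2\le\sum y_{i,j}^2$, because $R$ is a least squares residual. Thus, with no further assumption,
\begin{equation}\label{pop}
E\sum_ie_i^2\le C\rho^2,\qquad E\hat\rho^2\le\rho^2,\qquad E\hat s^2\le C(s^2+\rho^2/N),\qquad E(R_{1,2}-y_{1,2})^2\le C\rho^2/N .
\end{equation}
The Lindeberg condition gives $\sum_i\zeta_i^2/(Ns^2)\toP1$ and $\max_i\zeta_i^2/(Ns^2)\toP0$. Also $\bar\zeta=O_P(sN^{-1/2})$. If $\rho^2=o(Ns^2)$, it follows that $\hat s/s\toP1$ and that (C1) holds. Part (i) and the sufficiency in (ii) now follow from Theorems \ref{th1} and \ref{th2}(i).

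Suppose that $E|y_{1,2}|\ge c\rho$. By the Paley--Zygmund inequality and \eqref{pop}, $P\{|R_{1,2}|\ge c\rho/4\}\ge c_1>0$ for large $N$. By exchangeability, with probability at least $c_1/2$, a fraction at least $c_1/2$ of all pairs satisfy $|R_{i,j}|\ge c\rho/4$. So both $R_{1,2}^2$ and $\hat\rho^2$ are at least a fixed multiple of $\rho^2$ with probability bounded away from zero. Assume \eqref{FC}, and let $\lambda=\max\{\beta,2\kappa\}$. Use (C2) if $\lambda=\beta$, and otherwise the term $k=2$ of (C3$'$). With \eqref{pop}, this gives $\rho^2=o(N^{1-\lambda}(s^2+\rho^2/N))$. Hence $\rho^2=o(N^{1-\lambda}s^2)$, which completes (ii).

For (iii), scale so that $s=1$. Truncating $\zeta_i$ at $N^{1/4}$ gives $N^{-1}\sum_i\zeta_i^2=1+O_P(N^{-1/4})+o_P(1/\ell)$. Hence $\hat s=1+o_P(1/\ell)$, and \eqref{side} holds. Condition (C4) follows from \eqref{pop} and the inequality
$$
a_i^2\one\{|a_i|>2x\}\le4\zeta_i^2\one\{|\zeta_i|>x\}+4(e_i-\bar\zeta)^2 .
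$$
So Theorem \ref{th3} gives \eqref{DE}. A factor $1+o_P(1/\ell)$ changes the statistic by $o_P(\ell^{-1/2})$, which does not affect the limit.\qed

\medskip\noindent{\bf Proof of Theorem \ref{th4}.}
Let $\mu=ED_{1,2}^p$ and $u=\Xi/(d^{1/2}\mu)$, so that $D_{1,2}=\mu^{1/p}(1+u)^{1/p}$. For $u\ge-1$,
\begin{equation}\label{root}
|(1+u)^{1/p}-1|\le|u|,\qquad|(1+u)^{1/p}-1-u/p|\le C\min\{|u|,u^2\}.
\end{equation}
The variables $d\min\{u^2,u^4\}$ are uniformly integrable and tend to zero in probability. Hence
$$
d^{1/2}(D_{1,2}-\mu^{1/p})-p^{-1}\mu^{1/p-1}\Xi\to0\quad\mbox{in }L^2 .
$$
Conditioning on $\bX_1$, we find that $ds^2\to\sigma^2/4$ and that the $d\zeta_1^2$ are uniformly integrable. Also $d\rho^2\le d\var D_{1,2}=O(1)$. So Proposition \ref{pr1}(i) applies. If $E|\Xi|^r=O(1)$, then \eqref{root} gives $E|\zeta_1/s|^r=O(1)$, and Proposition \ref{pr1}(iii) applies.\qed

\medskip\noindent{\bf Proof of Theorem \ref{th5}.}
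Assume (ii). Then $\Xi$ is a normalized i.i.d.\ sum with finite variance, so the $\Xi^2$ are uniformly integrable. Here $\tau^2=\var g(X)$, where $g(x)=E|X-x|^p$. If $\tau^2=0$, the continuous function $g$ is constant on the support of $X$. Now $g$ is strictly convex if $p>1$. If $p=1$, it is convex and its second derivative is twice the law of $X$. In both cases it cannot take the same value at three points of the support. If the support consists of two points, equal values of $g$ force equal masses. Hence $\tau^2>0$, and Theorem \ref{th4} gives (i).

Assume (i). Then $X$ is not constant. If $X$ is uniform on two points, then $s=0$ by symmetry, and $\rho^2=O(1/d)$ by \eqref{root}. Lemmas \ref{l1}, \ref{l2} and \ref{l6}, multiplied through by $\hat s$, give $N^{1/2}T_N=O_P(\hat s)+o_P(\hat\rho)$. By \eqref{pop}, $(Nd)^{1/2}T_N\toP0$, which contradicts (i).

It remains to show that $E|X|^{2p}<\infty$. Let $N$ be even, so that $V_N(1/2)=2A_{N/2}/N$. Given $D$ we have $EA_{N/2}^2\ge N\hat s^2/4$. By Lemma \ref{known}(g) and $\max_ia_i^2\le N\hat s^2$, we also have $EA_{N/2}^4\le5N^2\hat s^4/4$. So $|A_{N/2}|\ge N^{1/2}\hat s/4$ with conditional probability at least $9/320$. By (i), there are therefore $K$ and $n_0$ such that
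\begin{equation}\label{tight}
P\{d\hat s^2>K\}\le1/2\quad\mbox{for all }d\ge n_0\mbox{ and all even }N\ge n_0.
\end{equation}

Fix $d\ge n_0$, and let $H(\bx)=d^{-1/p}E(\|\bx-\bX_1\|_p-\|\bX_1\|_p)$. This is finite without any moment assumption. By the law of large numbers, $a_1-a_2\to H(\bX_1)-H(\bX_2)$ almost surely as $N\to\infty$. By exchangeability and bounded convergence, for every $b>0$,
$$
\hat s^2\ge\frac1{2N^2}\sum_{i,j}\min\{(a_i-a_j)^2,b\}\toP\frac12E\min\{(H(\bX_1)-H(\bX_2))^2,b\}.
$$
Thus \eqref{tight} gives $d\var H(\bX_1)\le K$. By bounded convergence, $H(\bx)/\|\bx\|_p\to d^{-1/p}$ as $\|\bx\|_p\to\infty$, so $EX^2<\infty$. Hence $ds^2=d\var H(\bX_1)\le K$ for all $d\ge n_0$. Lemma \ref{lvar} completes the proof.\qed

\medskip\noindent{\bf Proof of Theorem \ref{th6}.}
Let $(Y_d',Y')$ be an independent copy of $(Y_d,Y)$. Then $D_{1,2}=\|Y_d-Y'_d\|$ converges to $\|Y-Y'\|$ in $L^2$. So $\zeta_1\to\mathcal H(Y)-E\mathcal H(Y)$ in $L^2$, $s\to\gamma$ and $\rho=O(1)$. Under the additional assumption, $E|\zeta_1|^r=O(1)$. Both claims follow from Proposition \ref{pr1}.\qed

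\section{Auxiliary lemmas}\label{a:aux}

We use the H\'ajek--R\'enyi inequality in its martingale form. If the $x_i$ are martingale differences and $\theta_1\ge\theta_2\ge\cdots>0$, then
$$
P\Big\{\max_k\theta_k\Big|\sum_{i\le k}x_i\Big|>x\Big\}\le x^{-2}\sum_i\theta_i^2Ex_i^2 .
$$
The other quoted results are listed next.

\begin{lemma}\label{known}
\begin{enumerate}[(a)]
\item \citep[Section 4.1]{ch93} If $w\in\cW$, then $t^{1/2}/w(t)\to0$ as $t\downarrow0$. The upper limits at $0$ of $|W|/w$ and $|B|/w$ almost surely equal the same finite constant, which is zero if $w\in\cW_0$. The symmetric statements hold at $1$.
\item \citep[Theorem 24.1]{bil} If $\sum_ia_i=0$, $\sum_ia_i^2=N$ and $\max_ia_i^2=o(N)$, then $N^{-1/2}\sum_{i\le Nt}a_{\Pi(i)}$ converges weakly to a Brownian bridge.
\item \citep{sak,shao} Independent centered variables $x_1,\ldots,x_n$ with finite third moments can be coupled with independent centered normal variables $G_i$ of the same variances so that
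$$
E\max_k\Big|\sum_{i\le k}(x_i-G_i)\Big|^3\le C\sum_iE|x_i|^3,
$$
where $C$ is an absolute constant.
\item \citep{de,ch93} If $\log(y_N'/y_N)/\log N\to u\in(0,1]$, then
$$
P\Big\{\sup_{y_N\le y\le y'_N}y^{-1/2}|W(y)|\le z_N(x)\Big\}\to\exp(-ue^{-x}).
$$
\item \citep{roy} A centered Gaussian measure $\mu$ on $\mathbb R^n$ satisfies $\mu(K_1\cap K_2)\ge\mu(K_1)\mu(K_2)$ for closed symmetric convex sets $K_1,K_2$. By finite approximation, this applies to events of the form $\{\cM(y_1,y_2)\le z\}$.
\item \citep[Section 9.1]{od} A polynomial $f$ of degree at most two in independent random signs satisfies $Ef^4\le81(Ef^2)^2$.
\item \citep[Theorem 4]{hoe} The expectation of a continuous convex function of a sample sum is no larger for sampling without replacement than for sampling with replacement.
\item \citep{ob} For nondegenerate i.i.d.\ variables $x_i$, we have $\max_{i\le N}x_i^2/\sum_{i\le N}x_i^2\toP0$ if and only if $x_1$ is in the domain of attraction of the normal law.
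\end{enumerate}
\end{lemma}

\begin{lemma}\label{lvar}
Let the coordinates be independent copies of $X$, where $EX^2<\infty$ and $E|X|^{2p}=\infty$. Then $ds^2\to\infty$ as $d\to\infty$.
\end{lemma}

\begin{proof}
We may assume $EX=0$. Let $X'$ be an independent copy of $X$, and put
$$
\Sigma=\sum_{j=2}^d|X_{1,j}-X_{2,j}|^p,\qquad\psi(x)=E\big[(|x|^p+\Sigma)^{1/p}-\Sigma^{1/p}\big],\qquad e(x)=E\psi(x-X').
$$
Up to an additive constant, $E[\zeta_1\,|\,X_{1,j}]=d^{-1/p}e(X_{1,j})$. These $d$ projections are orthogonal, so
\begin{equation}\label{proj}
ds^2\ge d^{2-2/p}\var e(X).
\end{equation}

The function $\psi$ is even and convex, with $0\le\psi(x)\le|x|$ and $\psi(2x)\le2^p\psi(x)$. Hence $e\ge\psi$ by Jensen's inequality, and $Ee(X)\le2^{p+1}E\psi(X)$. Let $\Psi=(E\psi^2(X))^{1/2}$, and fix $x_0$ with $P\{|X|>x_0\}\le4^{-p-2}$. By the Cauchy--Schwarz inequality, $E\psi(X)\le\psi(x_0)+2^{-p-2}\Psi$. Therefore
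\begin{equation}\label{sd}
(\var e(X))^{1/2}\ge\Psi-Ee(X)\ge\Psi/2-2^{p+1}\psi(x_0).
\end{equation}
For a small $c>0$, the event $\Sigma<cd$ has exponentially small probability. So $\psi(x_0)=O(d^{1/p-1})$.

It remains to bound $\Psi$ from below. The function $r\mapsto E\min\{|X|/r,1\}^p$ is continuous and positive, and it decreases to zero. So for large $d$ there is $r=r_d\to\infty$ such that $G=\min\{|X|,r\}^p$ satisfies $r^p=2^{p+2}d\,EG$. Then
$$
P\{\Sigma>r^p\}\le r^{-p}d\,E\min\{|X-X'|,r\}^p\le r^{-p}d\,2^{p+1}EG=1/2 .
$$
Applying the mean value theorem on $\{\Sigma\le r^p\}$ gives $\psi(X)\ge r^{1-p}G/(4p)$. Consequently, for a constant $c_p>0$,
$$
d^{1-1/p}\Psi\ge c_p(EG^2)^{1/2}(EG)^{1/p-1}\ge c_p(EG^2)^{1/(2p)}\to\infty .
$$
The claim follows from \eqref{proj} and \eqref{sd}.
\end{proof}

\end{document}
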